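\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\P{\mathbf P}
\def\bA{\mathbf A}
\def\bY{\mathbf Y}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\fa{\mathfrak a}
\def\fh{\mathfrak h}
\def\fL{\mathfrak L}
\def\cn{\check{\mathfrak n}}
\def\ca{\check\alpha}
\def\pH{{}^p\mathcal H}
\def\pD{{}^pD}
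\def\pos{\Lambda^{\rm pos}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\lcdef}{lcdef}
\def\Bunb{\overline{\Bun}}

\begin{document}

\title{Hodge theory of Harder--Narasimhan strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cones over secant varieties of a curve are transversal slices to closures of Harder--Narasimhan strata of rank two bundles. We study the local cohomology of these closures for every reductive group, away from the walls of the dominant chamber. For strata of Borel type we find all composition factors. They are given by the Koszul homology of the scheme of representations of the fundamental group of the curve in the maximal unipotent subgroup of the Langlands dual group.

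In genus at least two we deduce that these closures are cohomological complete intersections away from the walls, and we compute the graded pieces of the weight filtration. This fails in general in genus zero and one. For strata of arbitrary parabolic type in genus at least two, we obtain an exact formula for the local cohomological defect.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected projective complex curve of genus $g$, and let $G$ be a connected reductive group. The stack $\Bun_G$ of $G$-bundles on $C$ is partitioned by Harder--Narasimhan type \cite{AB,Beh}. The strata are smooth, but their closures are not. For $G={\rm GL}_2$ the singularities are classical: an extension of line bundles becomes more unstable exactly when its class lies on a smaller secant variety of $C$ \cite{LN,Ber}.

The Hodge theory of this case was worked out recently. Brogan \cite{Bro} computed the intersection cohomology of the secant varieties $\sigma_k$. Chen, Dirks, Olano and Raychaudhury \cite{CDOR} then proved that $\sigma_k$ has a single non-zero local cohomology module, and that
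\begin{equation}\label{eq-CDOR}
\Gr^W_{2k-1-w}\Q^H_{\sigma_k}[2k-1]\cong \Sym^wH^1(C)\boxtimes \IC^H_{\sigma_{k-w}}.
\end{equation}

The algebra $\Sym H^1(C)$ in \eqref{eq-CDOR} is the ring of functions on ${\rm Hom}(\pi_1(C),\mathbf G_a)$, and $\mathbf G_a$ is the maximal unipotent subgroup of the dual group of ${\rm GL}_2$. We show that, read in this way, the result extends to every $G$. In higher rank the representation scheme is singular. Its failure to be a complete intersection turns out to equal the \emph{local cohomological defect} $\lcdef$ of the strata, that is, the gap between their codimension and the last degree in which they have local cohomology. A space with $\lcdef=0$ is called a \emph{cohomological complete intersection} (CCI).

We assume that $[G,G]$ is simply connected. This loses nothing, since a central extension of $G$ by a torus induces a smooth surjection on moduli stacks that respects the strata.

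\medskip
\noindent{\bf Strata of Borel type.}
Fix a maximal torus and a Borel subgroup $T\subseteq B$. Let $\Lambda$ be the cocharacter lattice, let $\alpha_i$ and $\ca_i$ ($i\in I$) be the simple roots and coroots, and put $\pos=\bigoplus\Z_{\geq0}\ca_i$. For $\theta=\sum\theta_i\ca_i$ write $|\theta|=\sum\theta_i$. We write $\lambda\leq\mu$ if $\mu-\lambda\in\pos$.

For $\lambda\in\Lambda$ strictly dominant, let $S_\lambda\subseteq\Bun_G$ be the stratum of bundles with a $B$-reduction of degree $\lambda$. Let $d_\lambda$ be its dimension, $c_\lambda$ its codimension, $Z_\lambda$ its closure, and $\IC_\lambda$ the intersection complex of $Z_\lambda$. Put
\[
\Theta_\lambda=\{\theta\in\pos\mid \text{every $\nu$ with $\lambda\leq\nu\leq\lambda+\theta$ is strictly dominant}\},\qquad
Z^\circ_\lambda=\bigcup_{\theta\in\Theta_\lambda}S_{\lambda+\theta}.
\]
Thus $Z^\circ_\lambda$ is the open part of $Z_\lambda$ reached without meeting a wall. For ${\rm GL}_2$ it is all of $Z_\lambda$. In general, $\Theta_\lambda$ contains any given finite subset of $\pos$ once $\lambda$ is far enough from the walls.

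Let $\cn$ be the Lie algebra, over $\Q$, of the maximal unipotent subgroup $\check N$ of the dual group. Consider
\[
m\colon\cn^{2g}\to[\cn,\cn],\qquad (a_1,b_1,\dots,a_g,b_g)\mapsto\sum_{s=1}^g[a_s,b_s].
\]
Let $\cN=m^{-1}(0)$ be its zero scheme and $K$ its Koszul complex. The ring $\cO(\cN)$ and the complex $K$ have a \emph{multidegree} in $\pos$, given by the root decomposition of $\cn$. By formality of $C$ one has $\cN\cong{\rm Hom}(\pi_1(C),\check N)$, although we only use the equations above. The excess dimension of $\cN$ is
\[
e=\dim\cN-(2g-1)\dim\cn-|I|\geq0.
\]

\begin{itheorem}[$=$ Theorem \ref{thm-main}]\label{A}
Let $\lambda$ be strictly dominant. Then:
\begin{enumerate}
\item Along $Z^\circ_\lambda$, every composition factor of $\cH^{c_\lambda+k}_{Z_\lambda}(\cO_{\Bun_G})$ is of the form $\IC_{\lambda+\theta}$ with $\theta\in\Theta_\lambda$, and this factor has multiplicity $\dim H_k(K)_\theta$.
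\item We have $\lcdef(Z^\circ_\lambda)\leq e$, with equality if $\lambda$ is far enough from the walls.
\end{enumerate}
\end{itheorem}

For ${\rm GL}_2$ the defect is zero in every genus. In higher rank it depends on the genus.

\begin{itheorem}[$=$ Theorem \ref{thm-genus}]\label{B}
The following hold:
\begin{enumerate}
\item If $g\geq2$, then $e=0$. Hence $Z^\circ_\lambda$ is CCI for every $G$ and every $\lambda$.
\item If $g=1$, then $e=0$ if and only if every simple factor of $G$ has type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$.
\item If $g=0$, then $e$ is the number of positive roots that are not simple.
\end{enumerate}
\end{itheorem}

\begin{rmk}
The passage from $Z_\lambda$ to $Z^\circ_\lambda$ is necessary. Already for ${\rm GL}_3$, the CCI property can fail at the first wall that is met (Example \ref{eg-wall}).
\end{rmk}

We turn to weights. Let $\fa$ be the space $\cn^*$ with the Hodge structure in which the line of multidegree $\ca$ is $\Q(1-|\ca|)$. Then $\cO(\cN)$ is the quotient of $\Sym(\fa\otimes H^1(C))$ by a sub-Hodge structure. Its part $\cO(\cN)_{\theta,w}$ of multidegree $\theta$ and polynomial degree $w$ is pure of weight $2|\theta|-w$.

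\begin{itheorem}[$=$ Theorem \ref{thm-weights}]\label{C}
Assume $e=0$, for example $g\geq2$. On $Z^\circ_\lambda$ we have
\[
\Gr^W_{d_\lambda-w}\Q^H_{Z_\lambda}[d_\lambda]\cong\bigoplus_{\theta\in\Theta_\lambda}\cO(\cN)_{\theta,w}\boxtimes\IC^H_{\lambda+\theta},
\]
and dually
\[
\Gr^W_{d_\lambda+2c_\lambda+w}\cH^{c_\lambda}_{Z_\lambda}(\cO_{\Bun_G})\cong\bigoplus_{\theta\in\Theta_\lambda}\cO(\cN)_{\theta,w}\boxtimes\IC^H_{\lambda+\theta}(-c_\lambda-w).
\]
\end{itheorem}

For ${\rm GL}_2$ only $\theta=w\ca$ contributes, and the right side is that of \eqref{eq-CDOR}.

\medskip
\noindent{\bf Strata of arbitrary type.}
Let $P\supseteq B$ be a parabolic subgroup with Levi subgroup $M$. Let $I_M\subseteq I$ index the simple roots of $M$, put $J=I\setminus I_M$, and let $2\rho_M$ be the sum of the positive roots of $M$. A degree $\mu\in\pi_1(M)$ has a slope $\mu^\flat$, the rational central cocharacter of $M$ that lifts it. When $\la\mu^\flat,\alpha_j\ra>0$ for all $j\in J$, the $P$-bundles of degree $\mu$ with semistable Levi bundle form a stratum $S_{P,\mu}$, with closure $Z_{P,\mu}$. Every Harder--Narasimhan stratum is of this form.

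\begin{itheorem}[$=$ Theorem \ref{thm-parabolic}]\label{D}
Assume $g\geq2$, and fix $\theta=\sum_{j\in J}\theta_j\ca_j\in\pos$. If all $\la\mu^\flat,\alpha_j\ra$, $j\in J$, are large enough in terms of $G$, $g$ and $\theta$, then at every point $x\in S_{P,\mu}$ we have
\[
\lcdef_x(Z_{P,\mu-\theta})=-\la\theta,2\rho_M\ra.
\]
\end{itheorem}

For vector bundles whose Harder--Narasimhan quotients have ranks $n_1,\dots,n_s$, this number is $\sum_j\theta_j(n_j+n_{j+1}-2)$. The case $s=2$ leads back to secant varieties, now of every order and of varieties of every dimension.

\begin{icorollary}[$=$ Corollary \ref{cor-Segre}]\label{E}
Assume $g\geq2$. Let $V_1,V_2$ be semistable vector bundles on $C$, and let
\[
X=\P(V_1)\times_C\P(V_2)\subseteq\P(H^0(V_1\otimes V_2))=\P^N.
\]
If the slope of $V_1\otimes V_2$ is large in terms of $g$, $k$ and the ranks, then the affine cone over $\sigma_k(X)$ has local cohomological dimension $N+1-2k$ in $\bA^{N+1}$.
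\end{icorollary}

\begin{rmk}
Our main tool is the theorem of Braverman and Gaitsgory \cite{BG08} that relates the two geometric Eisenstein series by Koszul duality. It builds on \cite{FFKM,BG02,BFGM}. The idea that Eisenstein series are modules over functions on a space of $\check N$-local systems is due to Drinfeld; see \cite{BG08,Tay}. Drinfeld's compactifications were applied to Harder--Narasimhan strata by Schieder \cite{Sch}, and to their intersection complexes for ${\rm SL}_2$ by Lysenko \cite{Lys}. The contracting charts of Section \ref{sec-parabolic} are those of Drinfeld and Gaitsgory \cite{DG}. The dimension of $\cN$ in genus one was studied by Goodwin and R\"ohrle \cite{GR}, and Li \cite{Li} considered the complete intersection property of such schemes for unitriangular groups.

The new steps are the identification of the constant sheaf of $Z^\circ_\lambda$ under this duality, the exactness of the resulting functor, the vanishing of $e$ for $g\geq2$, and the passage from Borel to parabolic strata.
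\end{rmk}

\medskip
\noindent{\bf Outline.}
Section \ref{sec-prelim} collects what we need about local cohomology and Eisenstein series. In Section \ref{sec-general} we construct an exact functor from equivariant modules over $K$ to perverse sheaves on $Z^\circ_\lambda$. Theorems \ref{A}--\ref{C} are proved in Section \ref{sec-Borel}, and Theorem \ref{D} and Corollary \ref{E} in Section \ref{sec-parabolic}. Section \ref{sec-open} lists what we leave open.

\section{Preliminaries}\label{sec-prelim}

Sheaves have coefficients in $\Q$ and are taken in the analytic topology. Derived categories carry their standard dg enhancements. A statement about $\mathcal D$-modules or mixed Hodge modules \cite{Sai} on a stack is a statement on its smooth charts, with the usual shifts by the relative dimension. Closed substacks are reduced, and we omit direct images by closed embeddings.

\subsection{The local cohomological defect}
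Let $Z$ be closed of pure dimension $d$ and codimension $c$ in a smooth stack. Following \cite{PS}, put $\lcdef(Z)=\max\{k\mid\cH^{c+k}_Z(\cO)\neq0\}$. We write $\lcdef_x(Z)$ for its value on small neighborhoods of $x$. Under the Riemann--Hilbert correspondence, $\cH_Z^{c+k}(\cO)$ is the Verdier dual of $\pH^{-k}(\Q_Z[d])\otimes\mathbf C$; see \cite{RSW}. So $Z$ is CCI if and only if $\Q_Z[d]$ is perverse.

Suppose that $Z$ has a finite stratification by smooth substacks $i_\Sigma\colon\Sigma\to Z$ such that $i_\Sigma^!\Q$ has locally constant cohomology, starting in degree $m_\Sigma$. The definition of the perverse $t$-structure gives
\begin{equation}\label{eq-strata}
\lcdef(Z)=\max_\Sigma\,({\rm codim}_Z\Sigma-m_\Sigma).
\end{equation}

We will also use the \emph{contraction principle} \cite[\S5]{BFGM}. If $\mathbf G_m$ acts along the fibers of an affine morphism $\pi\colon Y\to Y_0$ and contracts $Y$ onto a section $i$, then $i^!\cong\pi_!$ and $i^*\cong\pi_*$ on equivariant complexes. In particular $i^*\IC_Y^H$ is pure.

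\subsection{Drinfeld compactifications and Harder--Narasimhan strata}
Choose weights $\omega_i$ with $\la\ca_j,\omega_i\ra=\delta_{ij}$, and let $V^{\omega_i}$ be the corresponding irreducible representations. A $T$-bundle $L$ has degree $\kappa$ if the line bundle $L^\chi$ has degree $\la\kappa,\chi\ra$ for all characters $\chi$. A $B$-reduction of $E$ of degree $\kappa$ is determined by its line subbundles of $V_E^{\omega_i}$, which have degrees $\la\kappa,\omega_i\ra$.

The stack $\Bun_B^\kappa$ is smooth and irreducible, of dimension $d_\kappa=(g-1)\dim B-\la\kappa,2\rho\ra$, where $2\rho$ is the sum of the positive roots. Thus $d_{\kappa+\theta}=d_\kappa-2|\theta|$. For $\kappa$ strictly dominant, $p\colon\Bun_B^\kappa\to\Bun_G$ is a locally closed embedding with image $S_\kappa$ \cite{Beh,Sch}.

We recall the following from \cite{BG02,BFGM}. There is a dense open embedding $j\colon\Bun_B^\kappa\to\Bunb_B^\kappa$, and $p$ extends to a proper representable map $\bar p$. With $C^\theta=\prod_iC^{(\theta_i)}$, there are finite maps over $\Bun_G$
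\[
\iota_\theta\colon C^\theta\times\Bunb_B^{\kappa+\theta}\to\Bunb_B^\kappa,\qquad\theta\in\pos,
\]
and the substacks $C^\theta\times\Bun_B^{\kappa+\theta}$ stratify $\Bunb_B^\kappa$. Hence the closure $Z_\kappa$ of $p(\Bun_B^\kappa)$ consists of the bundles that have a $B$-reduction of degree $\geq\kappa$. There is a compactification $\Bunb_P$ with the same properties for any parabolic $P$, with $J$ in place of $I$.

\begin{lem}\label{lem-unique}
Let $\theta\in\Theta_\lambda$ and $E\in S_{\lambda+\theta}$. The canonical reduction is the only $B$-reduction of $E$ of degree $\geq\lambda$. Moreover, $Z^\circ_\lambda$ is open in $Z_\lambda$.
\end{lem}
\begin{proof}
Put $\mu=\lambda+\theta$. Since $\mu-\theta_i\ca_i$ is strictly dominant, $\la\mu,\alpha_i\ra>2\theta_i$. The quotient of $V_E^{\omega_i}$ by the line of the canonical reduction is filtered by line bundles of degree at most $\la\mu,\omega_i-\alpha_i\ra$. The line of a reduction of degree $\geq\lambda$ has degree at least $\la\mu,\omega_i\ra-\theta_i$, so it maps to zero in this quotient. Thus the two reductions agree.

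It follows that $\bar p^{-1}(Z^\circ_\lambda)\subseteq\Bunb^\lambda_B$ is the complement of the images of the $\iota_\theta$ with $\theta\notin\Theta_\lambda$. This is open, and $\bar p$ is closed.
\end{proof}

Conversely, if $\la\mu,\alpha_i\ra>2\theta_i$ for all $i$, then $\theta\in\Theta_{\mu-\theta}$, because $\la\ca_j,\alpha_i\ra\leq0$ for $j\neq i$. Note also that, by the lemma, $Z_{\lambda+\theta}\cap Z^\circ_\lambda$ is empty if $\theta\notin\Theta_\lambda$ and lies in $Z^\circ_{\lambda+\theta}$ otherwise.

\subsection{Geometric Eisenstein series}
Addition of divisors makes $\prod_\theta D(C^\theta)$ a symmetric monoidal category. It acts on $\prod_\kappa D(\Bunb_B^\kappa)$ through the maps $\iota_\theta$. Both operations are perverse exact. Placing $\cn_{\ca}\otimes\Q_C$ on the main diagonal of $C^{\ca}$ gives a Lie algebra $\cn_C$ in this category. Let $\Omega=(\Omega^\theta)$ be the Verdier dual of its homological Chevalley complex. It is an augmented commutative algebra, and each $\Omega^\theta$ is perverse \cite[\S3]{BG08}.

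\begin{thm}[{\cite[Theorems 4.2 and 6.6]{BG08}}]\label{thm-BG}
The perverse sheaves $j_!\Q_{\Bun_B^\kappa}[d_\kappa]$ form a module over $\Omega$, with action maps
\[
\iota_{\theta*}\big(\Omega^\theta\boxtimes j_!\Q_{\Bun_B^{\kappa+\theta}}[d_{\kappa+\theta}]\big)\to j_!\Q_{\Bun_B^\kappa}[d_\kappa].
\]
The reduced bar complex of this module (the Koszul complex of loc.\ cit.) is quasi-isomorphic to $(\IC_{\Bunb_B^\kappa})_\kappa$.
\end{thm}

We push this structure to $\Bun_G$. An algebra and a module in the perverse hearts are also an algebra and a module in the dg categories. By the K\"unneth formula $R\Gamma$ is monoidal, and $\bar p_*$ is compatible with the actions because $\iota_\theta$ is a map over $\Bun_G$. So the complexes
\[
\Eis^\kappa=p_!\Q_{\Bun_B^\kappa}[d_\kappa]
\]
form a module over $\bigoplus_\theta R\Gamma(C^\theta,\Omega^\theta)$. Again because $R\Gamma$ is monoidal, this algebra is the cohomological Chevalley complex of $\cn\otimes R\Gamma(C,\Q)$. As $C$ is formal \cite{DGMS}, we may replace it by
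\[
R=C^\bullet(\fL),\qquad\fL=\cn\otimes H^\bullet(C).
\]
The action maps are $R_\theta\otimes\Eis^{\kappa+\theta}\to\Eis^\kappa$.

For a $\pos$-graded dg $R$-module $V$, let $\Phi_\lambda(V)$ be the component $\lambda$ of $V\otimes_R^L\Eis$. Explicitly, it is the bar complex with terms
\begin{equation}\label{eq-bar}
V_{\zeta_0}\otimes R_{\zeta_1}\otimes\dots\otimes R_{\zeta_n}\otimes\Eis^{\lambda+\zeta_0+\dots+\zeta_n}[n],\qquad\zeta_1,\dots,\zeta_n\neq0.
\end{equation}
This is a triangulated functor, with values supported on $Z_\lambda$. If $V\{\theta\}$ denotes $V$ with multidegrees raised by $\theta$, then
\begin{equation}\label{eq-Phi}
\Phi_\lambda(V\{\theta\})=\Phi_{\lambda+\theta}(V),\qquad\Phi_\lambda(\Q)\cong\bar p_*\IC_{\Bunb_B^\lambda},
\end{equation}
the second by Theorem \ref{thm-BG}. On a quasi-compact open substack only finitely many $\Eis^\kappa$ with $\kappa\geq\lambda$ are non-zero. There the sum \eqref{eq-bar} is finite, and it vanishes if $V$ lives in large enough multidegrees.

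\section{General Results}\label{sec-general}

In this section $\lambda$ is strictly dominant, and all complexes are restricted to $Z^\circ_\lambda$. We apply $\Phi_\lambda$ to the Chevalley complexes of two subalgebras of $\fL$:
\[
\fL_0=\cn\otimes H^0\ \subseteq\ \fL_1=(\cn\otimes H^0)\oplus(\cn\otimes H^1)\oplus([\cn,\cn]\otimes H^2).
\]
Here $H^k=H^k(C)$. Duals are taken one multidegree at a time, so $(\cn\otimes H^k)^*$ lies in cohomological degree $-k$.

\subsection{Stalks}

\begin{lem}\label{lem-stalk}
Let $\fh\subseteq\fL$ be a Lie subalgebra, homogeneous for both gradings. For $\theta\in\Theta_\lambda$, the restriction of $\Phi_\lambda(C^\bullet(\fh))$ to $S_{\lambda+\theta}$ is the constant complex with fiber
\[
\big(\Sym(\fL/\fh)^*\big)_\theta[d_{\lambda+\theta}].
\]
If $\fh'\subseteq\fh$, the map $\Phi_\lambda(C^\bullet(\fh))\to\Phi_\lambda(C^\bullet(\fh'))$ is injective on the cohomology of these fibers.
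\end{lem}
\begin{proof}
By Lemma \ref{lem-unique}, the restriction of $\Eis^\kappa$ to $S_{\lambda+\theta}$, for $\kappa\geq\lambda$, is $\Q[d_\kappa]$ if $\kappa=\lambda+\theta$ and zero otherwise. So \eqref{eq-bar} restricts to the constant complex $(V\otimes^L_R\Q)_\theta[d_{\lambda+\theta}]$.

Now resolve $\Q$ over $R$ by the standard complex $C^\bullet(\fL,U(\fL)^*)$. This gives
\[
C^\bullet(\fh)\otimes^L_R\Q\cong C^\bullet(\fh,U(\fL)^*).
\]
By the Poincar\'e--Birkhoff--Witt theorem, $U(\fL)$ is free over $U(\fh)$. Hence the cohomology of this complex is the space of $\fh$-invariants in $U(\fL)^*$, which is isomorphic to $\Sym(\fL/\fh)^*$. The map for $\fh'\subseteq\fh$ is the inclusion of invariants.
\end{proof}

\subsection{The intersection complex and the constant sheaf}

\begin{prop}\label{prop-three}
On $Z^\circ_\lambda$ the following hold:
\begin{enumerate}
\item $\Phi_\lambda(\Q)$ is perverse, and is semisimple on every smooth chart of finite type.
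\item $\Phi_\lambda(C^\bullet(\fL_0))\cong\IC_\lambda$.
\item $\Phi_\lambda(C^\bullet(\fL_1))\cong\Q_{Z^\circ_\lambda}[d_\lambda]$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take $\fh=0$ in Lemma \ref{lem-stalk}. The stalks on $S_{\lambda+\theta}$ lie in degrees $\leq-d_{\lambda+\theta}$, so $\Phi_\lambda(\Q)\in\pD^{\leq0}$. By \eqref{eq-Phi} this complex is self-dual, hence perverse. Semisimplicity follows from the decomposition theorem \cite{BBD}.

(2) Put $\mathcal P=\Phi_\lambda(C^\bullet(\cn))$. Filter the augmentation ideal of $C^\bullet(\cn)$ by cohomological degree. The quotients are sums of modules $\Q\{\theta\}[-n]$ with $n\geq1$. By (1) for $\lambda+\theta$, the functor $\Phi_\lambda$ sends them into $\pD^{\geq1}$. Therefore $\mathcal P\in\pD^{\geq0}$, and $\pH^0\mathcal P$ is a subobject of $\Phi_\lambda(\Q)$.

On the other hand, $(\fL/\fL_0)^*$ lies in negative degrees. So for $\theta\neq0$ the stalks of $\mathcal P$ on $S_{\lambda+\theta}$ lie in degrees $<-d_{\lambda+\theta}$. Thus $\mathcal P$ is perverse. It is semisimple on charts, as a subobject of $\Phi_\lambda(\Q)$, and the strict inequality excludes summands supported on the boundary. Since $\mathcal P|_{S_\lambda}=\Q[d_\lambda]$, we get $\mathcal P\cong\IC_\lambda$.

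(3) The space $(\fL/\fL_1)^*$ has one basis vector for each $i\in I$, of multidegree $\ca_i$ and degree $-2$. By Lemma \ref{lem-stalk}, $\Phi_\lambda(C^\bullet(\fL_1))=\mathcal F[d_\lambda]$ for a sheaf $\mathcal F$ with one-dimensional stalks. By the same lemma and (2), we have an injection $\mathcal F\to\cH^{-d_\lambda}\IC_\lambda$.

A monomial of multidegree $\theta$ in $\Sym(\fL/\fL_0)^*$ has at most $|\theta|$ factors, each of degree $\geq-2$. Exactly one such monomial has degree $-2|\theta|$. So $\cH^{-d_\lambda}\IC_\lambda$ also has one-dimensional stalks, and it equals $\mathcal F$. Finally, $\cH^{-d_\lambda}\IC_\lambda$ is the underived direct image of $\Q_{S_\lambda}$. It contains the constant sheaf, so the two coincide.
\end{proof}

\subsection{An exact functor}
The Chevalley complex of the ideal $(\cn\otimes H^1)\oplus([\cn,\cn]\otimes H^2)$ of $\fL_1$ is the Koszul complex of $x\mapsto\frac12[x,x]$ on $\cn\otimes H^1$. In a symplectic basis of $H^1$ this map is $m$. Hence
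\[
C^\bullet(\fL_1)=C^\bullet(\cn,K).
\]
By an \emph{equivariant $K$-module} we mean a $\pos$-graded dg $K$-module $V$ with finitely generated total cohomology and a compatible action of $\cn$, in which $\cn_{\ca}$ lowers multidegrees by $\ca$. Then $C^\bullet(\cn,V)$ is a module over $C^\bullet(\cn,K)$, and so over $R$. We set
\[
\Psi_\lambda(V)=\Phi_\lambda(C^\bullet(\cn,V)).
\]

\begin{thm}\label{thm-functor}
On $Z^\circ_\lambda$, the functor $\Psi_\lambda$ has the following properties:
\begin{enumerate}
\item $\Psi_\lambda(K)\cong\Q_{Z^\circ_\lambda}[d_\lambda]$.
\item If $V$ is concentrated in cohomological degree $0$, then $\Psi_\lambda(V)$ is perverse. Its composition factors are the $\IC_{\lambda+\theta}$, $\theta\in\Theta_\lambda$, with multiplicities $\dim V_\theta$.
\item $\pH^k\Psi_\lambda(V)\cong\Psi_\lambda(H^kV)$ for all $V$ and $k$.
\end{enumerate}
\end{thm}
\begin{proof}
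Part (1) is Proposition \ref{prop-three}(3). By Proposition \ref{prop-three}(2) and \eqref{eq-Phi}, $\Psi_\lambda(\Q\{\theta\})$ is $\IC_{\lambda+\theta}$ if $\theta\in\Theta_\lambda$, and zero otherwise.

For (2), work on a quasi-compact open substack, and let $\mathfrak m\subseteq\cO(\cN)$ be the ideal of the origin. The submodule $\mathfrak m^nV$ is $\cn$-stable and lives in multidegrees with $|\theta|\geq n$. So $\Psi_\lambda(\mathfrak m^nV)=0$ for large $n$. Each $\mathfrak m^sV/\mathfrak m^{s+1}V$ is finite-dimensional and killed by $\mathfrak m$, and $\cn$ lowers its multidegrees. Hence $V/\mathfrak m^nV$ has a finite filtration with quotients of the form $\Q\{\theta\}$. This proves (2).

As $K$ lies in degrees $\leq0$, the truncations of $V$ are equivariant $K$-modules. So (3) follows from (2).
\end{proof}

\section{Local Cohomology of Strata of Borel Type}\label{sec-Borel}

\subsection{Composition factors and the local cohomological defect}

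\begin{thm}[$=$ Theorem \ref{A}]\label{thm-main}
Let $\lambda$ be strictly dominant. Along $Z^\circ_\lambda$, the composition factors of $\cH^{c_\lambda+k}_{Z_\lambda}(\cO_{\Bun_G})$ are the $\IC_{\lambda+\theta}$, $\theta\in\Theta_\lambda$, with multiplicities $\dim H_k(K)_\theta$. We have $\lcdef(Z^\circ_\lambda)\leq e$, with equality if $\lambda$ is far enough from the walls.
\end{thm}
\begin{proof}
Theorem \ref{thm-functor} gives
\[
\pH^{-k}(\Q_{Z^\circ_\lambda}[d_\lambda])\cong\Psi_\lambda(H_k(K)),
\]
and the first assertion follows by duality. The last non-zero homology of a Koszul complex over a polynomial ring lies in degree equal to the number of equations minus the codimension of their zero set. Here that degree is
\[
(\dim\cn-|I|)-(2g\dim\cn-\dim\cN)=e.
\]
Choose $\theta$ with $H_e(K)_\theta\neq0$. It lies in $\Theta_\lambda$ when $\lambda$ is far enough from the walls.
\end{proof}

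\begin{thm}[$=$ Theorem \ref{B}]\label{thm-genus}
If $g\geq2$, then $e=0$. If $g=1$, then $e=0$ if and only if every simple factor of $G$ has type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$. If $g=0$, then $e=\dim\cn-|I|$.
\end{thm}
\begin{proof}
Let $\check{\mathfrak g}\supseteq\cn$ be the complex semisimple Lie algebra of rank $|I|$ attached to the dual root system. For $a\in\cn$, with centralizer $\check{\mathfrak g}_a$, put $c(a)=\frac12(\dim\check{\mathfrak g}_a-|I|)$. A nilpotent orbit meets $\cn$ in a subvariety of half its dimension \cite[Theorem 3.3.7]{CG}. So the orbit of $a$ meets $\cn$ in codimension $c(a)$. On the other hand,
\[
\dim{\rm coker}\big({\rm ad}\,a\colon\cn\to[\cn,\cn]\big)=\dim(\cn\cap\check{\mathfrak g}_a)-|I|\leq2c(a).
\]

Assume $g\geq2$. Project $\cN$ to $(a_1,\dots,a_g)\in\cn^g$, and partition $\cn^g$ according to the nilpotent orbits of $a_1$ and $a_2$. There are finitely many pieces, of codimension $c(a_1)+c(a_2)$. The fiber of $\cN$ is the kernel of the linear map $(b_s)\mapsto\sum[a_s,b_s]$. The cokernel of this map has dimension at most
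\[
\min\{2c(a_1),2c(a_2)\}\leq c(a_1)+c(a_2).
\]
So the part of $\cN$ over each piece has dimension at most $2g\dim\cn-\dim[\cn,\cn]$. Thus $e=0$.

For $g=1$, $\cN$ is the commuting scheme of $\cn$, and $e$ is additive over the simple factors. By \cite[Theorem 1.1 and the proof of Lemma 4.1]{GR}, $\cN$ has dimension $\dim\cn+|I|$ in the listed types and larger dimension in all other types. The list is stable under duality. For $g=0$, $\cN$ is a point.
\end{proof}

\begin{eg}\label{eg-wall}
Let $G={\rm GL}_3$, $g\geq1$ and $\lambda=(n-1,1,0)$ with $n$ large. Then $\mu=\lambda+\ca_1=(n,0,0)$ lies on a wall. Take $E=L_1\oplus L_2\oplus L_3$ of degrees $(n,0,0)$ with $L_2\not\cong L_3$. It has exactly two reductions of degree $\geq\lambda$, namely $L_1\subseteq L_1\oplus L_2$ and $L_1\subseteq L_1\oplus L_3$. The fiber of $\Bunb_B^\lambda$ over $E$ is thus two disjoint copies of $C$, and near $E$ the stack $Z_\lambda$ is a union of two closed analytic pieces.

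A bundle on both pieces has two reductions of degree $\geq\lambda$. By Lemma \ref{lem-unique} neither has degree $\lambda$, so both have degree $\mu$, and the bundle is again a sum of line bundles of degrees $(n,0,0)$. These form a locus of dimension $d_\mu-(g-1)=d_\lambda-(g+1)$. At a general point of the intersection of the two pieces, the link of $Z_\lambda$ is disconnected. By \eqref{eq-strata}, $\lcdef(Z_\lambda)\geq g$.
\end{eg}

\subsection{The weight filtration}
A \emph{Kostant partition} $\mathfrak A$ of $\theta$ is an expression $\theta=\sum n_{\ca}\ca$, where $\ca$ runs over the positive coroots and $n_{\ca}\geq0$. Put $|\mathfrak A|=\sum n_{\ca}$, and let $i_{\mathfrak A}\colon\prod C^{(n_{\ca})}\to C^\theta$ be the natural finite map. We need the Hodge module form of the main result of \cite{BFGM}.

\begin{lem}\label{lem-Hodge}
The restriction of $\IC^H_{\Bunb_B^\lambda}[-d_\lambda]$ to $C^\theta\times\Bun_B^{\lambda+\theta}$ is isomorphic to the pullback from $C^\theta$ of
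\[
\bigoplus_{\mathfrak A}i_{\mathfrak A*}\Q^H(|\mathfrak A|-|\theta|)[2|\mathfrak A|-2|\theta|].
\]
\end{lem}
\begin{proof}
For the underlying complexes this is \cite[Theorems 1.12 and 4.5]{BFGM}. By \cite[\S\S2, 3, 5]{BFGM}, along this stratum $\Bunb_B^\lambda$ is smoothly equivalent to a Zastava space over $C^\theta$. The latter factorizes over disjoint divisors, and $\mathbf G_m$ contracts it onto the section corresponding to our stratum. By the contraction principle the restriction is pure. It is therefore a sum of shifted intersection complexes of variations of Hodge structure.

A variation of type $(p,p)$ is determined by its local system and its weight. So it suffices to show that each of these variations has such a type. We use induction on $|\theta|$. Off the main diagonal of $C^\theta$, factorization writes each stalk as a tensor product of stalks for smaller $\theta$, and these are of Hodge--Tate type. A summand supported on the main diagonal has rank one, so it too has type $(p,p)$.
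\end{proof}

Let $\fa'\subseteq\fa$ be the span of the lines of non-simple multidegree. We identify $H^1(C)$ with its dual by the intersection form. The equations of $\cN$ then give a morphism of Hodge structures $\fa'\to\Sym^2(\fa\otimes H^1)$, because the symplectic class spans a copy of $\Q(-1)$ in $\bigwedge^2H^1$. So $K=\Sym(\fa\otimes H^1)\otimes\bigwedge\fa'$ is a complex of Hodge structures.

\begin{thm}[$=$ Theorem \ref{C}]\label{thm-weights}
Assume $e=0$. On $Z^\circ_\lambda$ we have
\[
\Gr^W_{d_\lambda-w}\Q^H_{Z_\lambda}[d_\lambda]\cong\bigoplus_{\theta\in\Theta_\lambda}\cO(\cN)_{\theta,w}\boxtimes\IC^H_{\lambda+\theta},
\]
and $\Gr^W_{d_\lambda+2c_\lambda+w}\cH^{c_\lambda}_{Z_\lambda}(\cO_{\Bun_G})$ is the twist of this module by $(-c_\lambda-w)$.
\end{thm}
\begin{proof}
For a Hodge structure $V$ graded by $\pos\setminus\{0\}$, put $s(V)=\sum_\theta[(\Sym V)_\theta]z^\theta$. This is an invertible power series over the Grothendieck ring of Hodge structures. We use twice that a polarizable variation with trivial monodromy is constant.

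Let $E\in S_{\lambda+\theta}$ with $\theta\in\Theta_\lambda$. By Lemma \ref{lem-unique} the fiber of $\bar p$ over $E$ is $C^\theta$. By Lemma \ref{lem-Hodge}, the stalk of $\bar p_*\IC^H[-d_\lambda]$ at $E$ has class equal to the coefficient of $z^\theta$ in
\[
s(\fa)\,s(\fa\otimes H^1)^{-1}\,s(\fa\otimes H^2),
\]
and its cohomology in the top degree $2|\theta|$ is $\Sym(\fa\otimes H^2)_\theta$. By Proposition \ref{prop-three}(1) and Lemma \ref{lem-stalk}, $\bar p_*\IC^H$ is a pure Hodge module whose cohomology sheaves are constant on strata. Hence
\[
\bar p_*\IC^H\cong\bigoplus_{\theta\in\Theta_\lambda}\Sym(\fa\otimes H^2)_\theta\boxtimes\IC^H_{\lambda+\theta}.
\]
All the $d_{\lambda+\theta}$ have the same parity. By induction on $|\theta|$, for all $\lambda$ at once, the stalk of $\IC^H_\lambda[-d_\lambda]$ at $E$ therefore has class equal to the coefficient of $z^\theta$ in $s(\fa)\,s(\fa\otimes H^1)^{-1}$.

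By Theorem \ref{thm-main}, $\Q^H[d_\lambda]$ is a mixed Hodge module, and its associated graded is $\bigoplus_\theta M_\theta\boxtimes\IC^H_{\lambda+\theta}$ for certain sums $M_\theta$ of pure polarizable Hodge structures. Every stalk of $\Q^H$ is $\Q$, and $\sum_\theta z^\theta=s(\fa/\fa')$. Taking stalks gives, in all multidegrees in $\Theta_\lambda$,
\[
\sum_\theta[M_\theta]z^\theta=s(\fa/\fa')\,s(\fa)^{-1}\,s(\fa\otimes H^1)=s(\fa\otimes H^1)\,s(\fa')^{-1}.
\]
The right side is the Euler characteristic of $K$. As $e=0$, $K$ resolves $\cO(\cN)$. By semisimplicity, $M_\theta\cong\cO(\cN)_\theta$. Finally, $\cO(\cN)_{\theta,w}\boxtimes\IC^H_{\lambda+\theta}$ has weight $2|\theta|-w+d_{\lambda+\theta}=d_\lambda-w$.

The local cohomology module is $\mathbf D(\Q^H[d_\lambda])(-d_\lambda-c_\lambda)$. So the last assertion follows from polarizability.
\end{proof}

\section{Local Cohomology of Strata of Arbitrary Type}\label{sec-parabolic}

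In this section $g\geq2$. We realize a transversal slice to a parabolic stratum as a fiber of a contraction between closures of Borel strata, and then apply Section \ref{sec-Borel}.

\subsection{Transversal slices}
Let $P^-$ be the opposite parabolic, and let $\mathfrak u$ be the nilradical of ${\rm Lie}\,P$. Fix $\theta=\sum_{j\in J}\theta_j\ca_j$, a degree $\mu\in\pi_1(M)$, and a non-empty open substack $\cM\subseteq\Bun_M^\mu$. The stack $\cM$ is smooth and connected. Put
\[
\bA=\Bun_{P^-}\times_{\Bun_M}\cM,\qquad\pi\colon\bA\to\cM.
\]
For $E\in\bA$ and $j\in J$, the bundle $V_E^{\omega_j}$ has a quotient line bundle $\mathcal L_j$ of degree $\la\mu,\omega_j\ra$. Let $\mathcal K_j$ be the kernel. We assume:
\begin{itemize}
\item[$(*)$] for all $F\in\cM$ the Harder--Narasimhan slopes of $\mathfrak u_F$ exceed $2g-2$, and for all $E\in\bA$ those of $\mathcal K_j$ are less than $\la\mu,\omega_j\ra-2\theta_j$.
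\end{itemize}
For $P=B$, condition $(*)$ holds if $\la\mu,\alpha_i\ra>\max\{2\theta_i,2g-2\}$ for all $i$.

In general, call an $M$-bundle \emph{$b$-bounded} if its Harder--Narasimhan slope $\nu\in\Lambda_\Q$ satisfies $\la\nu,\alpha_i\ra\leq b$ for $i\in I_M$. The $b$-bounded bundles of degree $\mu$ lie in an open substack $\cM_b$ on which $\nu-\mu^\flat$ is bounded in terms of $b$; for instance, take the locus cut out by suitable upper bounds on $\la\nu-\mu^\flat,\omega_i\ra$, $i\in I_M$. If $F\in\cM_b$ and $U$ is an irreducible $M$-module of highest weight $\chi$, then the slopes of $U_F$ differ from $\la\mu^\flat,\chi\ra$ by an amount bounded in terms of $b$ and $U$ \cite{RR}. So $(*)$ holds for $\cM_b$ once all $\la\mu^\flat,\alpha_j\ra$ are large in terms of $b$ and $\theta$.

The first half of $(*)$ has the following standard consequences \cite{DG}. Every $P$-bundle with Levi bundle in $\cM$ is induced from it. The map $\bA\to\Bun_G$ is smooth. The map $\pi$ is a tower of affine space bundles, and a central cocharacter of $M$ contracts it onto the zero section. This $\mathbf G_m$-action does not change the isomorphism class of the $G$-bundle.

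For $0\leq\zeta\leq\theta$, let $\bY^\zeta\subseteq\bA$ be the preimage of $Z_{P,\mu-\zeta}$. Let $Y_F^\zeta$ be its fiber over $F\in\cM$.

\begin{lem}\label{lem-slice}
Assume $(*)$. Then:
\begin{enumerate}
\item Every $E\in\bY^\theta$ has exactly one $P$-reduction of degree $\geq\mu-\theta$. It is generically transversal to the $P^-$-reduction, and its degree is $\leq\mu$.
\item $\bY^0$ is the zero section.
\item The cohomology sheaves of $\pi_!\Q_{\bY^\theta}$ are locally constant on $\cM$.
\end{enumerate}
\end{lem}
\begin{proof}
Such a reduction gives line subbundles $\mathcal L'_j\subseteq V_E^{\omega_j}$ of degree at least $\la\mu,\omega_j\ra-\theta_j$. By $(*)$ they do not lie in $\mathcal K_j$, so the maps $\mathcal L'_j\to\mathcal L_j$ are non-zero. This gives generic transversality and the bound on the degree. Suppose $\mathcal L''_j\neq\mathcal L'_j$ comes from a second reduction. Then the kernel of $\mathcal L'_j\oplus\mathcal L''_j\to\mathcal L_j$ is a line bundle of degree at least $\la\mu,\omega_j\ra-2\theta_j$ that injects into $\mathcal K_j$. This contradicts $(*)$, and proves (1).

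If the degree is $\mu$, the maps $\mathcal L'_j\to\mathcal L_j$ are isomorphisms. The two reductions are then transversal everywhere, so the $P^-$-bundle is induced from $M$. This proves (2).

By (1) and properness of $\Bunb_P\to\Bun_G$, the locally closed piece $\bY^\zeta\setminus\bigcup_{\zeta'<\zeta}\bY^{\zeta'}$ is the image of $\bA\times_{\Bun_G}\Bun_P^{\mu-\zeta}$ under a proper bijection. By generic transversality, this fiber product is the open Zastava space over $C^\zeta\times\cM$ of \cite[\S\S2, 3]{BFGM}. Its fiber over $(D,F)$ depends only on the restriction of $F$ to an infinitesimal neighborhood of $D$. Trivializing $F$ there shows that, \'etale locally on $C^\zeta\times\cM$, this space is pulled back from $C^\zeta$. So the $!$-direct image of its constant sheaf to $C^\zeta\times\cM$ is locally acyclic over $\cM$. As $C^\zeta$ is proper, the direct image to $\cM$ has locally constant cohomology. Now (3) follows by excision.
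\end{proof}

\subsection{Reduction to strata of Borel type}
For $i\in I_M$, let $U_i\subseteq V^{\omega_i}$ be the $M$-module of $\mathfrak u$-invariants. It is also the module of coinvariants for the opposite nilradical. Suppose the reduction in Lemma \ref{lem-slice}(1) has degree $\mu-\zeta$ and Levi bundle $F'$, and let $F=\pi(E)$. We obtain an injection
\begin{equation}\label{eq-modif}
(U_i)_{F'}\to V_E^{\omega_i}\to(U_i)_F
\end{equation}
of colength $\la\zeta,\det U_i\ra$. The weights of $U_i$ pair non-negatively with $\ca_j$ for $j\in J$. So this colength is at most $\eta_i:=\la\theta,\det U_i\ra$. Put $\eta=\sum_{i\in I_M}\eta_i\ca_i$.

\begin{prop}\label{prop-depth}
Let $b$ be large in terms of $\theta$, and let all $\la\mu^\flat,\alpha_j\ra$ be large in terms of $b$ and $\theta$. Then for every $F\in\cM_b$,
\[
H^k_c(Y_F^\theta)=0\ \text{ for }k<2|\theta|,\qquad H_c^{2|\theta|}(Y_F^\theta)\neq0.
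\]
\end{prop}
\begin{proof}
By Lemma \ref{lem-slice}(3), it suffices to prove each assertion for a single $F$.

\smallskip
\noindent\emph{Step 1: a Borel chart.}
Choose a lift $\tilde\mu\in\Lambda$ of $\mu$ such that $\la\tilde\mu,\alpha_i\ra>\max\{2\eta_i,2g-2\}$ for $i\in I_M$. The lifts form a coset of the coroot lattice of $M$, so we can do this with $\tilde\mu-\mu^\flat$ bounded independently of $\mu$. For large $b$, every $T$-bundle $L$ of degree $\tilde\mu$ induces a bundle $F_L\in\cM_b$. Our hypothesis on $\mu$ then gives $(*)$ for $B$, $\tilde\mu$ and $\theta+\eta$. In particular $\theta+\eta\in\Theta_\lambda$, where $\lambda=\tilde\mu-\theta-\eta$.

Put $\bA_B=\Bun_{B^-}^{\tilde\mu}$ and $\bA_M=\Bun^{\tilde\mu}_{B^-\cap M}$. Every point of $\bA_M$ specializes to a split point $L$. So $\bA_M$ maps to the open substack $\cM_b$, and $q\colon\bA_B\to\bA_M$ is a base change of $\pi$. We view $\bA_M$ as its zero section. Let $X'\subseteq X\subseteq\bA_B$ be the preimages of $Z_{\lambda+\theta}\subseteq Z_\lambda$. By Lemma \ref{lem-slice}(1) for $B$, the stack $X$ is smooth over $Z^\circ_\lambda$. So $X'$ has codimension $2|\theta|$ in $X$, and $\Q_X[\dim X]$ is perverse by Theorems \ref{thm-main} and \ref{thm-genus}.

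\smallskip
\noindent\emph{Step 2: $X\cap\bA_M=X'$.}
A point of $X$ has a $B$-reduction of degree $\tilde\mu-\zeta-\eta'$, with $0\leq\zeta\leq\theta$ and $0\leq\eta'\leq\eta$. It lies in $X'$ if and only if $\zeta=0$. The induced $P$-reduction has degree $\mu-\zeta$. By Lemma \ref{lem-slice}(1) and (2) for $P$, we have $\zeta=0$ if and only if the point lies on the zero section.

\smallskip
\noindent\emph{Step 3: the fiber of $X$ over a split point $L\in\bA_M$ is $Y^\theta_{F_L}$.}
The fiber is contained in $Y^\theta_{F_L}$, as we just saw. Conversely, take $E\in Y_{F_L}^\theta$. Over the open part of $C$ where its $P$-reduction and $P^-$-reduction are transversal, $E$ is induced from $F_L$, hence from $L$. This gives a $B$-reduction there, which refines the $P$-reduction and extends over $C$. For $j\in J$, its line in $V_E^{\omega_j}$ has degree at least $\la\tilde\mu,\omega_j\ra-\theta_j$. For $i\in I_M$, its line is the preimage of $L^{\omega_i}$ under \eqref{eq-modif}, and so has degree at least $\la\tilde\mu,\omega_i\ra-\eta_i$. Thus the reduction has degree $\geq\lambda$, and $E\in X$.

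\smallskip
\noindent\emph{Step 4: vanishing.}
Let $i\colon X'\to X$ be the inclusion. By Step 2, $\mathbf G_m$ contracts $X$ onto $X'$ along $q$. Hence
\[
\mathcal G:=q_!\Q_X\cong i^!\Q_X.
\]
Since $i^!$ is left exact for the perverse $t$-structure, $\mathcal G[\dim X]\in\pD^{\geq0}(X')$. Objects of this category have no cohomology sheaves below degree $-\dim X'$. So $\cH^k\mathcal G=0$ for $k<2|\theta|$. By Step 3, the stalk of $\cH^k\mathcal G$ at $L$ is $H_c^k(Y^\theta_{F_L})$. This proves the vanishing.

\smallskip
\noindent\emph{Step 5: non-vanishing.}
For $j\in J$, let $x_j\in\cO(\cN)$ be the $\ca_j$-coordinate of $a_1$. It is $\cn$-invariant, because $\ca_j$ is simple. The monomial $f=\prod_jx_j^{\theta_j}$ is non-zero, because $\cN$ contains $\cn\times\{0\}$. Multiplication by $f$ is thus an equivariant map $\cO(\cN)\{\theta\}\to\cO(\cN)$ whose image is non-zero in multidegree $\theta$. As $K$ resolves $\cO(\cN)$, Theorem \ref{thm-functor} turns this map into a morphism of perverse sheaves on $Z^\circ_\lambda$,
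\[
\Q_{Z_{\lambda+\theta}}[d_\lambda-2|\theta|]\to\Q_{Z_\lambda}[d_\lambda],
\]
whose image has $\IC_{\lambda+\theta}$ as a composition factor. Its pullback to $X$ is therefore non-zero. By adjunction and Step 4, we get a non-zero element of
\[
{\rm Hom}(\Q_{X'},\mathcal G[2|\theta|])=H^0(X',\cH^{2|\theta|}\mathcal G).
\]
The support of this section is closed, and every point of $\bA_M$ specializes to a split point. So the support contains a split point $L$, and $H_c^{2|\theta|}(Y^\theta_{F_L})\neq0$.
\end{proof}

\subsection{The local cohomological defect}

\begin{thm}[$=$ Theorem \ref{D}]\label{thm-parabolic}
If all $\la\mu^\flat,\alpha_j\ra$, $j\in J$, are large enough in terms of $G$, $g$ and $\theta$, then $\lcdef_x(Z_{P,\mu-\theta})=-\la\theta,2\rho_M\ra$ for every $x\in S_{P,\mu}$.
\end{thm}
\begin{proof}
Put $\lambda=\mu-\theta$. Let $\mathcal U\subseteq\Bun_G$ be the image of the chart $\bA$ over the semistable locus of $\Bun_M^\mu$. It is an open neighborhood of $S_{P,\mu}$. By Lemma \ref{lem-slice}(1), $Z=Z_{P,\lambda}\cap\mathcal U$ is partitioned into the loci $\Sigma_\zeta$, $0\leq\zeta\leq\theta$, of bundles with a $P$-reduction of degree $\lambda+\zeta$. Each $\Sigma_\zeta$ is open in $Z_{P,\lambda+\zeta}$. Its codimension in $Z$ is $\la\zeta,2\rho-2\rho_M\ra$, by Riemann--Roch.

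By \eqref{eq-modif}, the Levi bundles $F'$ of these reductions have $(U_i)_{F'}$ of bounded colength in a semistable bundle. So they are $b$-bounded for some $b$ independent of $\mu$. Take $b$, and then the $\la\mu^\flat,\alpha_j\ra$, so large that Proposition \ref{prop-depth} applies to each pair $(\lambda+\zeta,\zeta)$ in place of $(\mu,\theta)$.

In the chart for the degree $\lambda+\zeta$, the preimage of $Z_{P,\lambda+\zeta}$ is the zero section, and this section covers $\Sigma_\zeta$. So $\Sigma_\zeta$ is smooth. By the contraction principle, the $!$-restriction of $\Q_Z$ to $\Sigma_\zeta$ is given in this chart by $\pi_!\Q_{\bY^\zeta}$. By Lemma \ref{lem-slice}(3) and Proposition \ref{prop-depth}, it has locally constant cohomology starting in degree $2|\zeta|$. The contribution of $\Sigma_\zeta$ to \eqref{eq-strata} is therefore
\[
\la\zeta,2\rho-2\rho_M\ra-2|\zeta|=-\la\zeta,2\rho_M\ra.
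\]
Since $\la\ca_j,2\rho_M\ra\leq0$ for $j\in J$, the maximum is attained on $\Sigma_\theta=S_{P,\mu}$.
\end{proof}

\begin{cor}[$=$ Corollary \ref{E}]\label{cor-Segre}
Let $V_1,V_2$ be semistable, and let $X=\P(V_1)\times_C\P(V_2)\subseteq\P^N$. If the slope of $V_1\otimes V_2$ is large in terms of $g$, $k$ and the ranks, then the affine cone over $\sigma_k(X)$ has local cohomological dimension $N+1-2k$.
\end{cor}
\begin{proof}
Take $M={\rm GL}_{n_1}\times{\rm GL}_{n_2}\subseteq{\rm GL}_{n_1+n_2}$, where $n_1,n_2$ are the ranks. Put $F=(F_1,F_2)=(V_1,V_2^*\otimes\omega_C)$ and $|\theta|=k$. The fiber of $\bA$ over $F$ is ${\rm Ext}^1(F_1,F_2)=H^0(V_1\otimes V_2)^*$.

By Lemma \ref{lem-slice}(1), $Y_F^\theta$ consists of the extensions that split over a subsheaf of $F_1$ of colength $k$. It is thus the union of the images of ${\rm Ext}^1(\tau,F_2)$ over all quotients $\tau$ of $F_1$ of length $k$. The Quot scheme is irreducible, and a general $\tau$ is supported at $k$ distinct points. For such $\tau$, the image consists of sums of $k$ points of the cone over $X$, and a general sum arises in this way. So $Y^\theta_F$ is the cone over $\sigma_k(X)$, as observed in \cite{CH}.

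Pull back $\bY^\theta$ to a smooth chart $S$ of the semistable locus of $\Bun_M^\mu$. By the proof of Theorem \ref{thm-parabolic}, the constant sheaf of the pullback lies in $\pD^{\geq\dim S+2k}$. The fiber $Y_F^\theta$ is cut out by $\dim S$ equations, so its constant sheaf lies in $\pD^{\geq2k}$. Its costalk at the origin is $R\Gamma_c(Y_F^\theta)$, which has cohomology in degree $2k$ by Proposition \ref{prop-depth}. So the first non-zero perverse cohomology lies in degree $2k$. By duality, the last non-zero local cohomology module lies in degree $N+1-2k$.
\end{proof}

\section{Open Questions}\label{sec-open}

For strata that are not of Borel type we have found the last degree in which local cohomology occurs, but not the modules themselves. The bound on the slopes in Theorem \ref{D} is also not explicit.

\begin{problem}
Determine all composition factors of the local cohomology of $Z_{P,\mu}$ away from the walls, and find the optimal range for Theorem \ref{D}.
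\end{problem}

Theorem \ref{C} describes the weight graded pieces only. We have not lifted the functor $\Psi_\lambda$ to mixed Hodge modules, since formality of $C$ need not respect the rational mixed Hodge structure.

\begin{problem}
Describe the mixed Hodge module $\Q^H_{Z^\circ_\lambda}[d_\lambda]$ in terms of the mixed Hodge structure on the unipotent completion of $\pi_1(C)$.
\end{problem}

Finally, the failure in Example \ref{eg-wall} comes from the meeting of two branches.

\begin{problem}
For $g\geq2$, determine the local cohomological defect of the normalization of $Z_\lambda$ at points beyond the walls.
\end{problem}

\end{document}
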